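# A short proof of the Chu–Haugseng–Heuts comparison theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Haugseng and Heuts proved that dendroidal Segal spaces are equivalent to Barwick's Segal operads, both before and after imposing completeness. We give a short, self-contained proof. It rests on one pushout square, which is verified by counting the lifts of a map of trees. It uses no horns, filtrations, monadicity, localization functors or model structures.

## 1. Introduction

Let $\Omega$ be the category of trees of Moerdijk and Weiss [MW], and let $\Delta_{\mathbb F}$ be Barwick's category of level forests [B]. Let $i\colon \mathbf L\hookrightarrow\Delta_{\mathbb F}$ be the full subcategory of level trees, denoted $\Delta^1_{\mathbb F}$ in [CHH]. Let $\tau\colon\mathbf L\to\Omega$ be the functor that forgets the levels. The definitions are recalled in §2.

**Theorem** ([CHH, Theorem 1.1]). *Restriction along $\tau$ and $i$ gives equivalences of $\infty$-categories of Segal presheaves*
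$$\mathcal P_{\mathrm{Seg}}(\Omega)\xrightarrow{\ \tau^*\ }\mathcal P_{\mathrm{Seg}}(\mathbf L)\xleftarrow{\ i^*\ }\mathcal P_{\mathrm{Seg}}(\Delta_{\mathbb F}).$$
*These restrict to equivalences between the full subcategories of complete objects.*

The theorem links the dendroidal models of $\infty$-operads [CM] to Barwick's model, and hence by [B] to Lurie's.

### Previous proofs

The substantial part of the theorem concerns $\tau^*$. To my knowledge, the simplest existing proof of the full statement is the original one [CHH, §§4–5]. It has four main components:

1. a cofinality argument relating the Segal core of a tree to its external boundary;
2. a proof, by a double filtration of a barycentric subdivision, that certain horn inclusions $\Lambda^n_{n-1}X\to X$ are Segal equivalences;
3. a filtration of $\tau^*T$ by non-degenerate "admissible" maps, whose faces are analysed to show that each stage attaches such horns;
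4. two applications of the Barr–Beck–Lurie theorem, followed by a comparison of the resulting monads.

The theorem was extended to enriched operads in [CH] and to properads in [CHk]. The latter proof again uses external boundaries, admissible maps and inner horns.

There are also direct comparisons of the dendroidal model with Lurie's. Heuts, Hinich and Moerdijk [HHM] treat operads without constants. Hinich and Moerdijk [HM] treat all operads, together with their tensor products, using a rectification theorem for algebras and a reconstruction theorem. Their result concerns complete objects. Blom, Loubaton and Ruit [BLR] generalize the other link in the chain, between level trees and Lurie's model.

### What is new

The new result is Proposition 3. For a tree $T$, it describes the presheaf $\tau^*T$ by a single pushout, in terms of the branches of $T$ and a finite poset of level trees. This is a pushout of presheaves, before any localization. It exhibits the Segal condition for $\tau_*F$ at the root of $T$ as a base change of a limit of Segal conditions for $F$.

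This replaces components 1–3. The same square computes the counit of $\tau^*\dashv\tau_*$ on corollas, and a triangle identity then replaces component 4. Nullary and unary vertices need no separate treatment.

Two ideas come from [CHH]. One is to show that $\tau_*$ preserves Segal presheaves and to test the counit on elementary objects; see [Bk, §2.3] for a general discussion of this approach. The other is to give the root vertex a level of its own. This idea underlies the admissible maps of [CHH], whose argument is based on [HHM, Proposition 5.5.9]. No result of those papers is used here.

### Tools

Write $\mathcal P(\mathcal C)$ for the $\infty$-category of presheaves of spaces on $\mathcal C$. We identify objects with representable presheaves and sets with discrete spaces. All limits and colimits are $\infty$-categorical. We use the Yoneda lemma, pasting of cartesian squares, commutation of limits, and three standard facts.

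* **(A)** For a functor $u\colon\mathcal C\to\mathcal D$, the restriction $u^*$ has a right adjoint given by $u_*F(D)=\operatorname{Map}(u^*D,F)$. The counit at $X\in\mathcal C$ is restriction along $X\to u^*(uX)$. If $u$ is fully faithful, so is $u_*$.
* **(B)** A limit indexed by a union $K\cup K'$ of simplicial sets is the fibre product of the limits over $K$ and $K'$, taken over the limit over $K\cap K'$ [HTT, Proposition 4.4.2.2].
* **(C)** The colimit in spaces of a corepresentable functor $\operatorname{Hom}(s,-)$ is a point. Indeed, by the Yoneda lemma, the space of maps from this colimit to a space $Z$ is $Z$.

## 2. Definitions

The definitions are those of [CHH], except that we allow all finite sets instead of a skeleton. This changes the categories only up to equivalence.

**Trees.** Trees are finite, rooted and non-planar. Each vertex has one output edge and a possibly empty set of input edges. A *leaf* is an edge that is not the output of a vertex, and $\lambda T$ denotes the set of leaves of $T$. The tree with one edge and no vertex is $\eta$. A *corolla* is a tree with one vertex. An edge $a$ lies *above* an edge $b$ if $b$ is on the path from $a$ to the root; we allow $a=b$.

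A subtree contains all the edges at each of its vertices, and may be a single edge. A subtree is determined by its root and its leaves: its vertices are those whose output lies above its root but above none of its leaves.

A morphism $f\colon S\to T$ in $\Omega$ is a map between the coloured operads freely generated by the trees [MW, K]. Explicitly, it is a function on edges such that, for each vertex $v$ with output $b$, the inputs of $v$ are mapped bijectively onto the leaves of a subtree $f(v)\subseteq T$ with root $f(b)$.

**Level forests.** An object of $\Delta_{\mathbb F}$ is a sequence of finite sets $X=(X_0\to\dots\to X_n)$, where $n\geq0$ is its *length*. A morphism from $Y=(Y_0\to\dots\to Y_m)$ to $X$ consists of a monotone map $\phi\colon[m]\to[n]$ and injections $g_j\colon Y_j\to X_{\phi(j)}$. The $g_j$ must form a natural transformation whose naturality squares are cartesian. The subcategory $\mathbf L$ consists of the *level trees*, those $X$ for which $X_n$ is a singleton.

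The edges of $X$ are the elements of $\coprod_jX_j$. For each $x\in X_j$ with $j\geq1$ there is a vertex $v_x$. Its output is $x$, and its inputs are the preimages of $x$ in $X_{j-1}$. For $X\in\mathbf L$ this defines the tree $\tau X$. On morphisms, $\tau$ is given by the maps $g_j$ on edges. The vertex $v_y$, for $y\in Y_j$, goes to the part of $X$ above $g_j(y)$ between levels $\phi(j-1)$ and $\phi(j)$.

**Segal presheaves.** A morphism of $\Omega$ is *inert* if it is an isomorphism onto a subtree. A morphism of $\Delta_{\mathbb F}$ or $\mathbf L$ is *inert* if $\phi$ is the inclusion of an interval.

The *elementary* objects of $\Omega$ are $\eta$ and the corollas. Those of $\Delta_{\mathbb F}$ and $\mathbf L$ are the level trees of length $0$ or $1$. They correspond under $\tau$, and we use the same names for both.

For an object $A$ of any of the three categories, consider the category of inert maps $E\to A$ with $E$ elementary, and inert maps over $A$ between them. It is equivalent to the poset $\operatorname{el}(A)$ of edges and vertices of $A$, in which $e<v$ when $e$ is an edge at $v$. A presheaf $F$ is *Segal* if the *Segal map*
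$$F(A)\longrightarrow\widehat F(A):=\lim_{E\in\operatorname{el}(A)^{\mathrm{op}}}F(E)$$
is an equivalence for every $A$. In particular, a map between Segal presheaves is an equivalence as soon as it is one on elementary objects.

**Completeness.** A Segal presheaf $F$ on $\mathbf L$ is *complete* if the Segal space $[n]\mapsto F(*\to\dots\to*)$ is complete in the sense of Rezk [R]. A Segal presheaf on $\Omega$ or $\Delta_{\mathbb F}$ is *complete* if its restriction to $\mathbf L$ is complete.

## 3. Decomposing at the root

For an edge $x$ of a tree $T$, let $T^x$ be the largest subtree with root $x$. For an edge $x\in X_k$ of a level forest, let $X^x$ be the level tree of length $k$ formed by the fibres over $x$ of the maps $X_j\to X_k$. Morphisms preserve the relation "above", so the definitions give:

> $(\ast)$ A morphism from a tree to a tree $A$, or from a level tree to a level forest $A$, factors through $A^x$ if and only if it sends the root to an edge above $x$. The factorization is then unique.

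Now let $A$ be a tree or a level tree with at least one vertex. Let $C$ be the corolla at its root vertex, and let $I$ be the set of inputs of that vertex. For a level tree $X$ of length $n$, this means $C=(X_{n-1}\to X_n)$ and $I=X_{n-1}$.

Call a morphism *rooted* if it preserves the root edge. Every other edge of $A$ lies above exactly one $e\in I$. So $(\ast)$ gives, in $\Omega$ and in $\mathbf L$,
$$\operatorname{Hom}(B,A)=\Big(\coprod_{e\in I}\operatorname{Hom}(B,A^e)\Big)\sqcup\operatorname{Hom}_{\mathrm{rooted}}(B,A).\tag{1}$$

The *root square* of a presheaf $F$ at $A$ is the square
$$\begin{array}{ccc}
F(A)&\longrightarrow&F(C)\\
\downarrow&&\downarrow\\
\prod_{e\in I}F(A^e)&\longrightarrow&\prod_{e\in I}F(\eta),
\end{array}$$
where the maps to the lower right corner restrict to the edges $e\in I$.

**Lemma 1.** *A presheaf on $\Omega$ or $\mathbf L$ is Segal if and only if all its root squares are cartesian. Consequently $\tau^*$ preserves Segal presheaves.*

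*Proof.* The nerve of $\operatorname{el}(A)$ is the union of the nerves of $\operatorname{el}(C)$ and $\coprod_e\operatorname{el}(A^e)$, and these meet in the discrete set $I$. By (B), the root square of $\widehat F$ at $A$ is cartesian.

The Segal maps form a map from the root square of $F$ to that of $\widehat F$. They are equivalences at $\eta$ and $C$, because $\operatorname{el}(\eta)$ and $\operatorname{el}(C)$ have greatest elements. Suppose they are equivalences at every $A^e$. Then the Segal map at $A$ is an equivalence exactly when the root square of $F$ at $A$ is cartesian. The first claim follows by induction on the number of edges.

The second claim follows because $\tau$ preserves root corollas and $\tau(X^e)=(\tau X)^e$. ∎

## 4. The pushout square

For a tree $T$, write
$$NT=\tau^*T=\operatorname{Hom}_\Omega(\tau(-),T)\in\mathcal P(\mathbf L).$$
In this section, fix a tree $T\neq\eta$ with root edge $r$ and root corolla $C$, and put $I=\lambda C$.

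A *trunk* is a subtree of $T$ with root $r$. A trunk is determined by its leaves. The smallest trunk is $\{r\}$, and every other trunk contains $C$.

If $U\supseteq V$ are trunks, then $U$ is obtained from $V$ by grafting the subtree $U\cap T^b$ onto each leaf $b$ of $V$. So each leaf of $U$ lies above a unique leaf of $V$. This defines a map $\lambda U\to\lambda V$, whose fibre over $b$ is $\lambda(U\cap T^b)$. These maps are compatible with composition.

Let $\Sigma$ be the finite poset of chains of trunks of the form
$$\sigma=\big(U_0\supsetneq\dots\supsetneq U_{n-1}=C\supsetneq U_n=\{r\}\big),\qquad n\geq1,$$
ordered by inclusion of chains. Its least element is $\sigma_0=(C\supsetneq\{r\})$. To each $\sigma$ we attach a level tree and a morphism of trees,
$$X_\sigma=(\lambda U_0\to\dots\to\lambda U_n),\qquad p_\sigma\colon\tau X_\sigma\to T.$$
Here $p_\sigma$ sends each element of $\lambda U_j$ to itself, regarded as an edge of $T$. It is a morphism because, for $b\in\lambda U_j$ with $j\ge1$, the inputs of $v_b$ are the leaves of the subtree $U_{j-1}\cap T^b$.

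An inclusion $\sigma\subseteq\sigma'$ induces a morphism $X_\sigma\to X_{\sigma'}$ that is the identity on each set $\lambda U_j$. This makes $\sigma\mapsto X_\sigma$ a functor, and the $p_\sigma$ form a cocone $X_\sigma\to NT$.

Every $X_\sigma$ has root corolla $X_{\sigma_0}=C$, and the transition maps and the maps $p_\sigma$ are the identity on it. So by $(\ast)$, for each $e\in I$ the branches $X_\sigma^e$ also form a diagram, with a cocone $X^e_\sigma\to NT^e$.

**Lemma 2.** *Let $Y$ be a level tree and let $f\colon\tau Y\to T$ be rooted. There is a chain $\sigma_f\in\Sigma$ with the following property. For each $\sigma\in\Sigma$, there is exactly one morphism $g\colon Y\to X_\sigma$ with $p_\sigma\circ\tau g=f$ if $\sigma\supseteq\sigma_f$, and there is none otherwise.*

*Proof.* Let $Y$ have length $m$. By descending induction we construct trunks $V_0\supseteq\dots\supseteq V_m$ such that $f$ restricts to bijections $f_j\colon Y_j\to\lambda V_j$. Put $V_m=\{r\}$. Given $V_j$, form $V_{j-1}$ by grafting the subtree $f(v_y)$ onto the leaf $f(y)$, for each $y\in Y_j$. The map $f$ sends the inputs of $v_y$ bijectively onto the leaves of $f(v_y)$. Hence $f_{j-1}$ is a bijection, and the $f_j$ form an isomorphism of sequences
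$$(Y_0\to\dots\to Y_m)\cong(\lambda V_0\to\dots\to\lambda V_m).\tag{2}$$
Let $\sigma_f$ be the set $\{V_0,\dots,V_m,C\}$. It is a chain because $C$ is comparable with every trunk.

Suppose that $g=(\phi,(g_j))\colon Y\to X_\sigma$ satisfies $p_\sigma\circ\tau g=f$, where $\sigma=(U_0\supsetneq\dots\supsetneq U_n)$. The edge $r$ occurs only in the last level of $X_\sigma$, so $\phi(m)=n$ and $g_m$ is bijective. The naturality squares are cartesian, so every $g_j\colon Y_j\to\lambda U_{\phi(j)}$ is bijective. Since $g_j(y)=f(y)$ for all $y\in Y_j$, we get $\lambda U_{\phi(j)}=\lambda V_j$. Therefore
$$U_{\phi(j)}=V_j\quad\text{and}\quad g_j=f_j\qquad\text{for all }j.\tag{3}$$
Thus $\sigma\supseteq\sigma_f$, and $g$ is unique because the $U_k$ are distinct.

Conversely, if $\sigma\supseteq\sigma_f$, then (3) defines a monotone map $\phi$ and bijections $g_j$. By (2) they form a morphism $g$, and $p_\sigma\circ\tau g=f$. ∎

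**Proposition 3.** *The following square is a pushout in $\mathcal P(\mathbf L)$:*
$$\begin{array}{ccc}
\operatorname*{colim}\limits_{\sigma\in\Sigma}\ \coprod\limits_{e\in I}X_\sigma^e&\longrightarrow&\operatorname*{colim}\limits_{\sigma\in\Sigma}X_\sigma\\
\downarrow&&\downarrow\\
\coprod\limits_{e\in I}NT^e&\longrightarrow&NT.
\end{array}$$

*Proof.* Colimits of presheaves are computed objectwise, so we evaluate at a level tree $Y$. Let $R$ be the set of rooted morphisms $\tau Y\to T$. A morphism $g\colon Y\to X_\sigma$ is rooted exactly when $p_\sigma\circ\tau g$ is. So (1) and Lemma 2 give
$$\begin{aligned}
X_\sigma(Y)&=\Big(\coprod_{e\in I}X^e_\sigma(Y)\Big)\sqcup\coprod_{f\in R}\operatorname{Hom}_\Sigma(\sigma_f,\sigma),\\
NT(Y)&=\Big(\coprod_{e\in I}NT^e(Y)\Big)\sqcup R.
\end{aligned}$$
The first decomposition is natural in $\sigma$, and $p_\sigma$ sends the summand indexed by $f$ to $f\in R$. By (C), the colimit over $\sigma$ of this summand is a point.

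So each horizontal map of the square, evaluated at $Y$, is the inclusion of a summand with complement $R$. The right vertical map is the identity on this complement. Such a square is a pushout. ∎

## 5. Proof of the theorem

Let $F$ be a Segal presheaf on $\mathbf L$ and put $G=\tau_*F$, so that $G(T)=\operatorname{Map}(NT,F)$. Let $\varepsilon\colon\tau^*G\to F$ be the counit.

**Step 1: $\varepsilon_\eta$ is an equivalence.** For a level tree $Y$, the sets $\operatorname{Hom}_{\mathbf L}(Y,\eta)$ and $\operatorname{Hom}_\Omega(\tau Y,\eta)$ each have one element if every $Y_j$ is a singleton. Otherwise both are empty. So $\eta\to N\eta$ is an isomorphism, and the claim follows from (A).

**Step 2: $G$ is Segal, and $\varepsilon_C$ is an equivalence for every corolla $C$.** Let $T\neq\eta$ be a tree, with the notation of §4. Consider the diagram
$$\begin{array}{ccccc}
G(T)&\longrightarrow&\lim_\sigma F(X_\sigma)&\longrightarrow&F(C)\\
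\downarrow&&\downarrow&&\downarrow\\
\prod_eG(T^e)&\longrightarrow&\lim_\sigma\prod_eF(X^e_\sigma)&\longrightarrow&\prod_eF(\eta),
\end{array}$$
whose right horizontal maps are the projections at $\sigma_0$.

The left square is obtained by applying $\operatorname{Map}(-,F)$ to the pushout of Proposition 3, so it is cartesian.

The right square is the limit over $\Sigma^{\mathrm{op}}$ of the root squares of $F$ at the $X_\sigma$. Indeed, the right column of these root squares is constant in $\sigma$, and $\Sigma$ is weakly contractible because it has a least element. By Lemma 1, the right square is therefore cartesian.

Hence the outer rectangle is cartesian. It is induced by the maps $C\to NC\to NT$ and $\eta\to N\eta\to NT^e$ of set-valued presheaves, so it is also the outer rectangle of
$$\begin{array}{ccccc}
G(T)&\longrightarrow&G(C)&\xrightarrow{\ \varepsilon_C\ }&F(C)\\
\downarrow&&\downarrow&&\downarrow\\
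\prod_eG(T^e)&\longrightarrow&\prod_eG(\eta)&\xrightarrow{\ \prod\varepsilon_\eta\ }&\prod_eF(\eta).
\end{array}\tag{4}$$
The left square of (4) is the root square of $G$ at $T$.

First take $T=C$ to be any corolla. Then the left horizontal maps in (4) are identities, so $\varepsilon_C$ is a base change of $\prod\varepsilon_\eta$. By Step 1 it is an equivalence.

Now let $T\ne\eta$ be arbitrary. Both right horizontal maps in (4) are equivalences, so the left square is cartesian. By Lemma 1, $G$ is Segal.

**Step 3: $\tau^*$ is an equivalence on Segal presheaves.** By Lemma 1 and Step 2, the adjunction $\tau^*\dashv\tau_*$ restricts to Segal presheaves. By Steps 1 and 2, its counit is an equivalence on elementary objects, and hence an equivalence.

Let $H$ be a Segal presheaf on $\Omega$. By a triangle identity, $\tau^*$ sends the unit $H\to\tau_*\tau^*H$ to an equivalence. So the unit is an equivalence on $\eta$ and on all corollas. Since it is a map of Segal presheaves, it is an equivalence.

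**Step 4: $i^*$ is an equivalence on Segal presheaves.** This step is essentially as in [CHH]. Let $X$ be a level forest of length $n$. Every edge lies above exactly one $x\in X_n$, so $(\ast)$ gives $i^*X=\coprod_{x\in X_n}X^x$. For $H\in\mathcal P(\Delta_{\mathbb F})$, the unit $H\to i_*i^*H$ at $X$ is therefore the restriction map
$$H(X)\longrightarrow\prod_{x\in X_n}H(X^x).$$
Also $\operatorname{el}(X)=\coprod_x\operatorname{el}(X^x)$, so $\widehat H(X)\simeq\prod_x\widehat H(X^x)$. It follows that $H$ is Segal if and only if $i^*H$ is Segal and the unit $H\to i_*i^*H$ is an equivalence.

Since $i_*$ is fully faithful, it identifies $\mathcal P_{\mathrm{Seg}}(\mathbf L)$ with $\mathcal P_{\mathrm{Seg}}(\Delta_{\mathbb F})$, with inverse $i^*$.

**Step 5: complete objects.** By definition, a Segal presheaf on $\Omega$ or $\Delta_{\mathbb F}$ is complete exactly when its restriction to $\mathbf L$ is complete. So both equivalences restrict to equivalences between the full subcategories of complete objects. ∎
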